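\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\AI}{A_\infty}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\WH}[1]{\widehat{#1}}
\newcommand{\WT}[1]{\widetilde{#1}}
\newcommand{\UL}[1]{\underline{#1}}

\begin{document}

\title[A short proof of Cho-Lee's theorem]{A short proof of Cho-Lee's theorem\\ on cyclic $\AI$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho and Lee showed that a non-degenerate negative cyclic cohomology class of a compact
$\AI$-algebra determines a strong homotopy inner product up to equivalence, and with it a
cyclic minimal model. We give a short proof which takes place on the bar complex and quotes
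only the minimal model theorem. The inner product is replaced by one linear functional, on
which $\AI$-homomorphisms act by composition. The cyclic model, and the automorphism which
compares two cohomologous cocycles, are then found by solving the same linear equation in each
tensor length.
\end{abstract}
\maketitle

\section{Introduction}
A cyclic inner product on an $\AI$-algebra is a strict structure, and its pull-back along a
quasi-isomorphism is usually not cyclic. Kontsevich and Soibelman \cite[Theorem 10.2.2]{KS}
proved that such a structure can nevertheless be obtained from homotopy invariant data: a
non-degenerate cyclic cohomology class of a weakly unital compact $\AI$-algebra gives a cyclic
inner product on a minimal model.

Cho and Lee made this explicit on the algebra itself, by means of the strong homotopy inner
products of \cite{C}. For a negative cyclic cocycle $\phi$ with zeroth component $\phi_0$, they put
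\begin{equation}\label{eq:formula}
\WT{\phi_0}(\vec a,\UL v,\vec b)(w)=\phi_0(\vec a,v,\vec b)(w)-(-1)^{Kos}\phi_0(\vec b,w,\vec a)(v),
\end{equation}
and call $\phi$ \emph{homologically non-degenerate} if the pairing $\WT{\phi_0}(\UL v)(w)$ is
non-degenerate on cohomology. In this paper, we give a new proof of their main theorem. The
ground field $\kk$ has characteristic zero.

\begin{theorem}[\cite{CL} Theorem 1.2]\label{thm}
Let $A$ be a weakly unital compact $\AI$-algebra, and let $\phi$ be a homologically
non-degenerate negative cyclic cocycle of $A$.
\begin{enumerate}
\item $\WT{\phi_0}:A\to A^*$ is a strong homotopy inner product.
\item There are a minimal $\AI$-algebra $B$ with a cyclic inner product $\psi:B\to B^*$ and a
quasi-isomorphism $\iota:B\to A$ for which the following diagram commutes.
\begin{equation}\label{diagram}
\xymatrix{A \ar[d]_{\WT{\phi_0}} & B \ar[l]_{\WT{\iota}} \ar[d]^{\psi} \\
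A^* \ar[r]^{\WT{\iota}^*} & B^* }
\end{equation}
\item If $\phi'$ is cohomologous to $\phi$, then $\WT{\phi'_0}$ is a strong homotopy inner product
equivalent to $\WT{\phi_0}$. More precisely, \eqref{diagram} commutes for $\phi'$ with the same
$(B,\psi)$ and with $\iota\circ g^{-1}$ in place of $\iota$, for some $\AI$-automorphism $g$ of $B$.
\end{enumerate}
\end{theorem}

Part (3) is the statement that $[\phi]$ gives an isomorphism class of strong homotopy inner
products (see \cite[Definition 3.6, Proposition 7.4]{CL}).

The proof in \cite{CL} translates the problem into non-commutative symplectic geometry. Part (2)
rests on the Darboux theorem (see \cite{G}, \cite{Kaj}, \cite{C}), and part (3) on Cartan calculus
and an infinite composition of automorphisms. The closest later treatment is that of Amorim and Tu
\cite[\S 2.2, \S 2.3]{AT}, which van Garderen \cite{vG} follows in the analytic setting. It works
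directly with bimodule maps, builds contractions and Lie derivatives for them, and integrates
time-dependent vector fields in the manner of Moser.

We need no Poincar\'e lemma, Cartan formula, flow or infinite composition. The map
\eqref{eq:formula} is determined by its components with $\vec a$ empty, and these form a
functional $u$ on the bar complex. Let $D_m$ be the codifferential. The bimodule equation becomes
$u\circ D_m=0$, and the pull-back along $f$ becomes $u\circ\WH f$. Part (2) is then a one-step
recursion. For part (3), let $\omega$ be a cyclic inner product and $D_h$ a coderivation of degree
$-1$. From $D_m^2=0$ and $\omega\circ D_m=0$ alone, we get
$$\omega\circ e^{D_mD_h+D_hD_m}=\omega+\big(\omega\circ D_h+\text{higher terms}\big)\circ D_m .$$
The exponential is an $\AI$-automorphism for every $h$, so it only remains to choose $h$ so that
the bracket takes a prescribed value. This is a recursion of the same kind.

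Several ingredients are known. The passage to $u$ is the isomorphism between closed two-forms and
sums of commutators, which is used in \cite{KS} (see also \cite[Theorem 3.5]{HL},
\cite[\S 4.1]{CEG}, \cite[\S 2.2]{AT}). The identities of Lemma \ref{lem:circle} occur in \cite{CL}
and \cite{AT}. Proposition \ref{prop:darboux} is the Darboux theorem in this language, and a
normalization of this kind is used on the Koszul dual side by Van den Bergh \cite{VdB}. Exponentials
of vector fields commuting with the $\AI$-structure are used in \cite[\S 7]{CL}, following \cite{KS}.
All of these are proved below in the form we need. Our contribution is to carry out the whole
argument with $u$, and to solve for a single exponent in Proposition \ref{prop:auto}.

In section \ref{sec:KS} we explain how the same proof applies to the cyclic cohomology classes of
\cite{KS}. We do not treat the gapped filtered extension in \cite[\S 9]{CL}, so $m_0=0$ throughout.

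\section{$\AI$-algebras and inner products}
This section fixes the notation and the signs.

\subsection{$\AI$-algebras}
For a graded vector space $V$, let $TV=\bigoplus_{n\geq1}V^{\otimes n}$, with the
deconcatenation coproduct $\Delta$. Homogeneous elements of $V$ are called \emph{letters}, and
their tensor products are called \emph{words} and written by juxtaposition. Below, $v,w$ are
letters, $x,y,z$ are non-empty words, and $a,b$ are words which may be empty. All linear maps are
homogeneous, and tensor products of maps obey the Koszul rule.

A map $h=(h_n):TV\to V$ of any degree extends to a coderivation of $TV$, and a map
$f=(f_n):TW\to V$ of degree zero extends to a coalgebra map $TW\to TV$:
$$D_h=\sum 1^{\otimes i}\otimes h_n\otimes 1^{\otimes j},\qquad
\WH f=\sum f_{n_1}\otimes\cdots\otimes f_{n_k}.$$
All coderivations and coalgebra maps are of this form. By convention, $\WH f$ fixes the empty
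word and $D_h$ kills it.

An $\AI$-structure on $A$ is a map $m:TV\to V$ of degree one with $D_m^2=0$, where $V=A[1]$.
Degrees $|\cdot|$ are always taken in $V$. An $\AI$-homomorphism is a map $f$ with
$\WH fD_m=D_m\WH f$, and it is a quasi-isomorphism if $f_1$ is one. We call $A$ \emph{compact} if
$H^\bullet(A,m_1)$ is finite dimensional, and \emph{minimal} if $m_1=0$. Thus $A$ is minimal
exactly when $D_m$ strictly shortens words. We quote one result.

\begin{theorem}[Minimal model theorem, \cite{Kad}, \cite{Kaj}]\label{thm:min}
For every $\AI$-algebra $A$ over a field, there are a minimal $\AI$-algebra $H$ and a
quasi-isomorphism $i:H\to A$.
\end{theorem}

\subsection{Hochschild and negative cyclic cochains}
We regard a Hochschild cochain $\alpha\in C^\bullet(A,A^*)$ as a functional on $TV$, writing
$\alpha(aw)$ for $\alpha(a)(w)$. For $f$ and $h$ as above, put
\begin{align}
f^*\alpha(aw)&=\sum\pm\,\alpha\big(\WH f(a'')\,f(a'''wa')\big),\label{eq:f1}\\
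\CL_h\alpha(aw)&=\alpha\big(D_h(a)\,w\big)+\sum\pm\,\alpha\big(a''\,h(a'''wa')\big).\label{eq:h1}
\end{align}
The sums run over $a=a'a''a'''$, with empty factors allowed. Here and below, $\pm$ is the Koszul
sign of first moving $a'$ to the right end and then moving $h$, if present, from the far left to
its place. The Hochschild differential $b^*$ is $\CL_m$, up to an overall sign in each degree.

Define the rotation $t$ by $t(va)=(-1)^{|v||a|}av$, and let $N=1+t+\cdots+t^{n-1}$ on
$V^{\otimes n}$. We call $\alpha$ \emph{cyclic} if $\alpha\circ t=\alpha$.

A negative cyclic cochain is a sequence $\phi=(\phi_0,\phi_1,\dots)$ of functionals on $TV$.
In Tsygan's bicomplex, which covers the weakly unital case, the zeroth component of its
differential is $\pm\CL_m\phi_0\pm\phi_1\circ N$. In the reduced $(b^*,B^*)$-complex of an algebra
with strict unit $I$, the second term is replaced by $x\mapsto\pm\phi_1(N(x)I)$
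(see \cite[\S 2.5, Remark 6.4]{CL}). In both models the second term is cyclic. Hence:
\begin{enumerate}
\item[(N1)] If $\phi$ is a cocycle, then $\CL_m\phi_0$ is cyclic.
\item[(N2)] If $\phi$ and $\phi'$ are cohomologous, then $\phi'_0-\phi_0-\CL_m\eta$ is cyclic for
some $\eta$ of degree $|\phi_0|-1$.
\end{enumerate}
Nothing else about negative cyclic cohomology will be used.

\subsection{Strong homotopy inner products}
We regard a family of maps $\rho_{k,l}:V^{\otimes k}\otimes V\otimes V^{\otimes l}\to V^*$ as a
bilinear form on $TV$, writing $\rho(av,bw)$ for $\rho(a,\UL v,b)(w)$. In this notation,
\eqref{eq:formula} is the case $\alpha=\phi_0$ of
\begin{equation}\label{eq:tilde}
\WT\alpha(x,y)=\alpha\big(xy-(-1)^{|x||y|}yx\big).
\end{equation}
Summing over all factorizations of $a$ and $b$ into the indicated factors, put
\begin{align}
f^*\rho(av,bw)&=\sum\pm\,\rho\big(\WH f(a'')f(a'''vb'),\ \WH f(b'')f(b'''wa')\big),\label{eq:f2}\\
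\CL_h\rho(av,bw)&=\rho\big(D_h(a)v,\ bw\big)+(-1)^{|h||av|}\rho\big(av,\ D_h(b)w\big)\label{eq:h2}\\
&\quad+\sum(-1)^{|h||a'|}\rho\big(a'h(a''vb'),\ b''w\big)
+\sum\pm\,\rho\big(a''v,\ b'h(b''wa')\big).\nonumber
\end{align}
For $h=m$, the first three terms of \eqref{eq:h2} come from the bimodule structure of $A$, and the
last from the dual structure of $A^*$. So $\rho$ is an $\AI$-bimodule map $A\to A^*$ exactly when
$\CL_m\rho=0$. For an $\AI$-homomorphism $f$, formula \eqref{eq:f2} is the composition
$\WT f^*\circ\rho\circ\WT f$, where $\WT f_{k,l}=f_{k+l+1}$. So the commutativity of \eqref{diagram}
means that $\iota^*\WT{\phi_0}=\psi$.

\begin{definition}[\cite{CL} Definition 3.4]
A bimodule map $\rho:A\to A^*$ is a \emph{strong homotopy inner product} if it is
\begin{enumerate}
\item skew-symmetric: $\rho(x,y)=-(-1)^{|x||y|}\rho(y,x)$;
\item closed: $\rho(xy,z)+(-1)^{|x||yz|}\rho(yz,x)+(-1)^{|z||xy|}\rho(zx,y)=0$;
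\item homologically non-degenerate: $\rho(v,w)$ induces a non-degenerate pairing on
$H^\bullet(A,m_1)$.
\end{enumerate}
\end{definition}
The three marked inputs in the closedness condition of \cite{CL} are the last letters of $x,y,z$.

We view a bilinear form $\omega$ on $V$ also as a functional on $TV$ supported in length two. A
non-degenerate skew-symmetric $\omega$ is a \emph{cyclic inner product} if $\omega\circ D_m=0$.
Evaluated on a word $vbw$, this is the usual identity
$$\omega\big(m(vb),w\big)=(-1)^{|v||bw|}\,\omega\big(m(bw),v\big).$$
The associated map $\psi$ has $\psi_{0,0}=\omega$ and no other component. Two strong homotopy inner
products are \emph{equivalent} if they pull back, along quasi-isomorphisms, to the same cyclic
inner product on the same minimal algebra \cite[Definition 3.6]{CL}.

\section{Correspondence between forms and functionals}
Call a bilinear form on $TV$ \emph{exact} if it equals $\WT\alpha$ for some $\alpha$. For any
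bilinear form $\rho$, define a functional $\rho^\flat$ on $TV$ by
$$\rho^\flat(vy)=\rho(v,y),\qquad \rho^\flat|_V=0 .$$
Let $K(V)$ be the space of functionals of the form $\alpha\circ(1-t)$. Its elements vanish on $V$,
and membership in $K(V)$ can be checked in each length separately.

\begin{prop}\label{prop:dict}
The map $\rho\mapsto\rho^\flat$ is a bijection from the exact forms onto $K(V)$. If $\rho$ is
exact, then so are $f^*\rho$ and $\CL_h\rho$, and
\begin{equation}\label{eq:flat}
(f^*\rho)^\flat=\rho^\flat\circ\WH f,\qquad(\CL_h\rho)^\flat=\rho^\flat\circ D_h .
\end{equation}
In particular, $K(V)\circ\WH f\subset K(W)$ and $K(V)\circ D_h\subset K(V)$.
\end{prop}

The proof depends on one combinatorial observation.

\begin{lemma}\label{lem:circle}
We have $f^*\WT\alpha=\WT{f^*\alpha}$ and $\CL_h\WT\alpha=\WT{\CL_h\alpha}$.
\end{lemma}
\begin{proof}
Place the letters of $avbw$ on a circle. A non-empty set $c$ of gaps between neighbouring letters
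cuts the circle into arcs. Rotate the word, with its Koszul sign, into a concatenation of these
arcs in which the arc containing $w$ comes last, and apply $f$ to each arc. Call the result
$F_w(c)$, and define $F_v(c)$ in the same way. By \eqref{eq:f1} and \eqref{eq:tilde},
$$\WT{f^*\alpha}(av,bw)=\sum_c\alpha\big(F_w(c)-F_v(c)\big).$$
If $v$ and $w$ lie on the same arc, then $F_w(c)=F_v(c)$. Otherwise their arcs are $a'''vb'$ and
$b'''wa'$, and the remaining arcs subdivide $a''$ and $b''$. Then
$$F_w(c)-F_v(c)=\pm\big(xy-(-1)^{|x||y|}yx\big),$$
where $x$ comes from the arcs of $a''a'''vb'$ and $y$ from those of $b''b'''wa'$. Applying
$\alpha$ and summing over these $c$, we obtain \eqref{eq:f2} for $\rho=\WT\alpha$.

For $\CL_h$, sum instead over the choice of one arc, every letter outside it being an arc by
itself. Apply $h$ to the chosen arc and the identity to the others. By the Koszul rule, this
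commutes with rotating the arcs. Again the terms with $v$ and $w$ on the same arc cancel. In the
remaining terms, the chosen arc lies in $a$, lies in $b$, contains $v$, or contains $w$. These
cases give the four terms of \eqref{eq:h2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dict}]
By \eqref{eq:tilde}, $\WT\alpha^\flat=\alpha\circ(1-t)$. If this vanishes, then $\alpha$ is
invariant under all rotations, and so $\WT\alpha=0$. This proves the bijection. Lemma
\ref{lem:circle} shows that exactness is preserved.

For \eqref{eq:flat}, take $a$ empty in \eqref{eq:f2} and \eqref{eq:h2}. The right hand sides
become $\rho^\flat$ applied to all terms of $\WH f(vbw)$, respectively $D_h(vbw)$, of length at
least two. The terms of length one are killed by $\rho^\flat$.
\end{proof}

Thus, for an exact form $\rho$ with $u=\rho^\flat$, we have the following dictionary.
\begin{center}
\renewcommand{\arraystretch}{1.3}
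\begin{tabular}{|c|c|}\hline
Exact form $\rho$ & Functional $u\in K(V)$\\\hline\hline
$\rho$ is a bimodule map & $u\circ D_m=0$\\\hline
pull-back $f^*\rho$ & $u\circ\WH f$\\\hline
$\rho_{k,l}=0$ for $(k,l)\neq(0,0)$ & $u$ is supported in length two\\\hline
\end{tabular}
\end{center}
For the last row, note that such a $u$ equals $\beta\circ(1-t)$ with $\beta$ supported in length
two, and then $\rho=\WT\beta$.

\section{The inner product and its cyclic model}
We first check the explicit formula.

\begin{proof}[Proof of Theorem \ref{thm} (1)]
Let $\rho=\WT{\phi_0}$. By Lemma \ref{lem:circle} and (N1), $\CL_m\rho=\WT{\CL_m\phi_0}=0$, so
$\rho$ is a bimodule map. In particular $\rho^\flat\circ D_m=0$, which in length two says that
$\rho(v,w)$ descends to cohomology. It is non-degenerate there by hypothesis. Skew-symmetry is
clear from \eqref{eq:tilde}. For closedness, put
$$p=\phi_0(xyz),\qquad q=(-1)^{|x||yz|}\phi_0(yzx),\qquad r=(-1)^{|z||xy|}\phi_0(zxy).$$
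The three terms of the condition are $p-r$, $q-p$ and $r-q$.
\end{proof}

Parts (2) and (3) both come down to the following linear equation.

\begin{lemma}\label{lem:solve}
Let $V$ be finite dimensional, and let $\omega$ be a non-degenerate skew-symmetric form on $V$.
For every $u\in K(V)$ and $n\geq1$, there is a map $h_n:V^{\otimes n}\to V$ of degree
$|u|-|\omega|$ such that
$$\omega\circ(h_n\otimes1+1\otimes h_n)=u\quad\text{on }V^{\otimes(n+1)}.$$
\end{lemma}
\begin{proof}
Write $u=\alpha\circ(1-t)$, and define $h_n$ by $\omega(h_n(y),w)=\alpha(yw)$. Then
$\omega\circ(h_n\otimes1)=\alpha$ on $V^{\otimes(n+1)}$. By skew-symmetry,
$$\omega\circ(1\otimes h_n)(vy)=(-1)^{|h_n||v|}\omega\big(v,h_n(y)\big)
=-(-1)^{|v||y|}\omega\big(h_n(y),v\big)=-\alpha\big(t(vy)\big).$$
Adding the two identities proves the lemma.
\end{proof}

\begin{prop}\label{prop:darboux}
Let $V$ be finite dimensional, and suppose that the length two part $\omega$ of $u\in K(V)$ is
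non-degenerate. Then there is a map $f:TV\to V$ of degree zero with $f_1=1$ and
$u\circ\WH f=\omega$.
\end{prop}
\begin{proof}
The form $\omega$ is skew-symmetric, since $t^2=1$ in length two. With $f_1=1$, the required
equation holds in lengths one and two. Let $n\geq2$, and suppose that
$f_{<n}=(f_1,\dots,f_{n-1},0,\dots)$ has been chosen. Since $u$ vanishes on $V$, we have
$$u\circ\WH f=u\circ\WH{f_{<n}}+\omega\circ(f_n\otimes1+1\otimes f_n)
\quad\text{on }V^{\otimes(n+1)}.$$
The first term lies in $K(V)$ by Proposition \ref{prop:dict}. By Lemma \ref{lem:solve}, we can
choose $f_n$ of degree zero so that the sum vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm} (2)]
Let $\rho=\WT{\phi_0}$, and take $i:H\to A$ from Theorem \ref{thm:min}. As $A$ is compact, $H$ is
finite dimensional. The functional $\rho^\flat\circ\WH i$ lies in $K(H[1])$, and its length two
part $\omega(v,w)=\rho(i_1v,i_1w)$ is non-degenerate. Proposition \ref{prop:darboux} gives $f$
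with $\rho^\flat\circ\WH i\circ\WH f=\omega$.

The map $\WH f$ is invertible, because $\WH f-1$ shortens words. Let $B$ be the space $H$ with the
codifferential $\WH f^{-1}D_m\WH f$. Then $B$ is minimal, and $\iota=i\circ f:B\to A$ is a
quasi-isomorphism with
\begin{equation}\label{eq:model}
\rho^\flat\circ\WH\iota=\omega .
\end{equation}
On $B$ we have $\omega\circ D_m=\rho^\flat\circ D_m\circ\WH\iota=0$, so $\omega$ is a cyclic inner
product. By the dictionary, the associated $\psi$ is the exact form with $\psi^\flat=\omega$, it is
a bimodule map, and \eqref{eq:model} says that $\iota^*\rho=\psi$.
\end{proof}

\section{The automorphism as one exponential}
To compare two cohomologous cocycles, we must change the functional while keeping the
$\AI$-structure fixed.

\begin{prop}\label{prop:auto}
Let $B$ be a finite dimensional minimal $\AI$-algebra with a cyclic inner product $\omega$, and let
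$V=B[1]$. For every $u\in K(V)$ of degree $|\omega|-1$, there is an $\AI$-automorphism $g$ of $B$
such that
$$\omega\circ\WH g=\omega+u\circ D_m .$$
It has the form $\WH g=\exp(D_mD_h+D_hD_m)$ for a map $h:TV\to V$ of degree $-1$.
\end{prop}
\begin{proof}
For any $h$ of degree $-1$, the graded commutator $E=D_mD_h+D_hD_m$ is a coderivation of degree
zero. It commutes with $D_m$ because $D_m^2=0$. It strictly shortens words because $B$ is minimal,
so $e^E$ is a finite sum on each word. From $\Delta E=(E\otimes1+1\otimes E)\Delta$ we get
$\Delta e^E=(e^E\otimes e^E)\Delta$. Hence $\WH g=e^E$ is an $\AI$-automorphism, with inverse
$e^{-E}$.

Since $\omega\circ D_m=0$ and $D_m^2=0$, induction on $k$ gives
$\omega\circ E^k=\omega\circ(D_hD_m)^k$. Therefore
$$\omega\circ e^E=\omega+\Big(\sum_{k\geq0}\frac1{(k+1)!}\,\omega\circ D_h(D_mD_h)^k\Big)\circ D_m ,$$
and it suffices to find $h$ with
\begin{equation}\label{eq:fixed}
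\omega\circ D_h=u-\sum_{k\geq1}\frac1{(k+1)!}\,\omega\circ D_h(D_mD_h)^k .
\end{equation}
We have $\omega=\frac12\omega\circ(1-t)\in K(V)$. So, by Proposition \ref{prop:dict}, the right
hand side lies in $K(V)$ for every $h$, and it has degree $|\omega|-1$.

Both sides of \eqref{eq:fixed} vanish on $V$. On $V^{\otimes(n+1)}$ with $n\geq 1$, the left hand
side is $\omega\circ(h_n\otimes1+1\otimes h_n)$. In the sum on the right, a word must be shortened
by exactly $n-1$ before $\omega$ is applied. The factor $D_m$ occurs and shortens it by at least
one, while $h_j$ shortens it by $j-1$. So only $h_1,\dots,h_{n-1}$ appear on the right, and Lemma
\ref{lem:solve} provides $h_1,h_2,\dots$ in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm} (3)]
Keep $\rho,B,\omega,\psi,\iota$ from the proof of (2), and let $\rho'=\WT{\phi'_0}$. By (N2) and
Lemma \ref{lem:circle}, $\rho'=\rho+\CL_m\WT\eta$. Hence, by \eqref{eq:flat} and \eqref{eq:model},
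$$\rho'^\flat\circ\WH\iota=\omega+\WT\eta^\flat\circ D_m\circ\WH\iota=\omega+u\circ D_m,
\qquad u=\WT\eta^\flat\circ\WH\iota\in K(B[1]).$$
By Proposition \ref{prop:auto}, this equals $\omega\circ\WH g$ for an automorphism $g$ of $B$. So the
quasi-isomorphism $\iota'=\iota\circ g^{-1}$ satisfies $\rho'^\flat\circ\WH{\iota'}=\omega$, that is,
$\iota'^*\rho'=\psi$. In particular $\phi'$ is homologically non-degenerate, so $\rho'$ is a strong
homotopy inner product by (1). Both $\rho$ and $\rho'$ pull back to $(B,\psi)$, and they are
therefore equivalent.
\end{proof}

This completes the proof of Theorem \ref{thm}.

\begin{remark}
No unit was used. The theorem holds for any compact $\AI$-algebra and any Hochschild cochains
$\phi_0,\phi_0'$ satisfying the conclusions of \textup{(N1)} and \textup{(N2)}, with $\WT{\phi_0}$
homologically non-degenerate. The proofs of parts (1) and (2) do not use the characteristic of $\kk$.
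\end{remark}

\section{Relation to the theorem of Kontsevich and Soibelman}\label{sec:KS}
In \cite{KS} one starts from a cyclic cocycle, that is, a cyclic $\xi$ with $\CL_m\xi=0$. The
non-degeneracy condition is imposed on the pairing $\xi(m_2(v,w))$. By the last remark, the next
proposition extends Theorem \ref{thm} to such cocycles. It is not needed above.

\begin{prop}
To each cyclic cocycle $\xi$ one can assign a cochain $\alpha$ such that $\CL_m\alpha$ is cyclic
and $\WT\alpha(v,w)=\xi(m_2(v,w))$ for $m_1$-closed $v,w$. If $\xi'$ is cohomologous to $\xi$, then
$\alpha'-\alpha-\CL_m\eta$ is cyclic for some $\eta$.
\end{prop}
\begin{proof}
In characteristic zero, the cyclic functionals are those of the form $\theta\circ N$, and $K(V)$
consists of the $u$ with $u\circ N=0$. We also have Tsygan's identity
$$\CL_m(\theta\circ N)=\theta\circ D_m\circ N.$$
Indeed, both sides sum over an arc, to which $m$ is applied, and a gap not interior to that arc, at
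which the circle is opened.

Write $\xi=\theta\circ N$. Then $\theta\circ D_m\circ N=0$, so $\theta\circ D_m=\WT\alpha^\flat$ for
some $\alpha$. As $\theta=\xi$ on $V$, this gives the formula for $\WT\alpha(v,w)$. Moreover
$(\WT{\CL_m\alpha})^\flat=\theta\circ D_m^2=0$, so $\CL_m\alpha$ is cyclic.

If $\xi'=\theta'\circ N$ equals $\xi+\CL_m(\zeta\circ N)$, then $\theta'-\theta-\zeta\circ D_m$ lies
in $K(V)$, and so equals $\WT\eta^\flat$ for some $\eta$. Composing with $D_m$ gives
$\WT{\alpha'}^\flat-\WT\alpha^\flat=(\WT{\CL_m\eta})^\flat$, which is the last claim.
\end{proof}

\end{document}
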